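\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OG}{\mathrm{OG10}}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of symplectic rigidity]{A short proof of the symplectic rigidity of O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giovenzana, Grossi, Onorati and Veniani showed that manifolds of type \(\OG\) have no non-trivial symplectic automorphisms of finite order. We replace the lattice theory in their proof with two elementary estimates.
\end{abstract}

\maketitle

\section{Introduction}

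An irreducible holomorphic symplectic manifold is \emph{of type \(\OG\)} if it is a deformation of the tenfold that O'Grady~\cite{OGrady} obtained by resolving a singular moduli space of sheaves on a K3 surface. An automorphism of such a manifold is \emph{symplectic} if it preserves the holomorphic \(2\)-form.

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Giovenzana--Grossi--Onorati--Veniani \cite{GGOV}] \label{thm:main}
On a manifold of type \(\OG\), the only symplectic automorphism of finite order is the identity.
\end{theorem}

The proof in \cite{GGOV}, which is the only one we know of, looks for a short vector in the coinvariant lattice of the automorphism. It has two unrelated halves. If the automorphism acts trivially on the discriminant group, the coinvariant lattice is moved into the Leech lattice by the method of~\cite{GHV}. This relies on Nikulin's embedding theorems and on Conway's description of the reflection group of the even unimodular lattice of signature \((1,25)\). The vector is then supplied by the computer-assisted classification of H\"ohn and Mason~\cite{HM}. The remaining case reduces to an involution, and is settled by comparing a determinant with Rogers' sphere packing bound, as tabulated by Leech, in each rank from \(1\) to \(21\).

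We show that a determinant comparison proves the whole theorem, and that Blichfeldt's bound~\cite{Blichfeldt}, which is weaker than Rogers' but takes only a few lines to prove, is enough for it. The point is to pass to an automorphism of prime order and to disregard its action on the discriminant group. None of the tools listed above is then needed, and the numerical work consists of four values of an explicit function. From the geometry of \(\OG\) we quote only three results, all of them also used in \cite{GGOV}; they are stated in Theorem~\ref{thm:input}. Everything about lattices is proved here.

The reduction to lattices, the idea of using a packing bound, and the separate treatment of rank one come from \cite{GGOV}. Our two lemmas are known, and Nebe \cite[\S3]{Nebe} combines the same two estimates to restrict the automorphisms of prime order of extremal unimodular lattices. Packing bounds have recently been applied in a similar way to K3 surfaces over finite fields by Auel and Shaikh~\cite{AS}, and to manifolds of type \(\mathrm{K3}^{[n]}\) by Fu, Wang and Zheng, who note that Blichfeldt's bound covers some of their ranks \cite[\S2.1]{FWZ}. Our contribution is the observation that for type \(\OG\) the two lemmas leave only a reflection to be excluded.

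Section~\ref{sec:preliminaries} contains the two lemmas and the geometric input. They are put together in Section~\ref{sec:proof}.

\section{Preliminaries} \label{sec:preliminaries}

We first bound the determinant of a coinvariant lattice from above. We then state the facts that prevent it from having short vectors, and finally bound the determinant of a lattice without short vectors from below.

\subsection{Lattices}
A \emph{lattice} is a free \(\IZ\)-module \(L\) of finite rank with a non-degenerate symmetric bilinear form \(L \times L \to \IZ\), written \(v \cdot w\). The form identifies \(\Hom(L,\IZ)\) with a subgroup \(L^\vee\) of \(L_\IQ = L \otimes \IQ\), and \([L^\vee : L] = |{\det L}|\). For an isometry \(g\) of \(L\), the \emph{invariant lattice} \(L^g\) consists of the vectors fixed by \(g\), and the \emph{coinvariant lattice} \(L_g\) is its orthogonal complement in \(L\). Both are primitive sublattices.

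\begin{lemma}[{cf.\ \cite[\S3]{Nebe}}] \label{lem:upper}
Let \(g\) be an isometry of prime order \(p\) of a lattice \(L\) of rank \(r\), and let \(n\) be the rank of \(L_g\). Then there is an integer \(a \geq 0\) such that
\[
    |{\det L_g}| \leq |{\det L}| \cdot p^a \qquad \text{and} \qquad (p-1)a \leq n \leq r-a.
\]
\end{lemma}

\begin{proof}
Put \(\Phi(t) = 1 + t + \dots + t^{p-1}\). The operator \(e = \Phi(g)/p\) is a self-adjoint idempotent of \(L_\IQ\) with image \((L^g)_\IQ\). Hence \(1-e\) is the orthogonal projection onto \((L_g)_\IQ\), and \(M = (1-e)L\) satisfies \(L_g \subset M \subset L_g^\vee\). We estimate the two indices.

As \(L_g\) is primitive, every linear form \(L_g \to \IZ\) extends to \(L\). This means that \(L_g^\vee = (1-e)L^\vee\), so \([L_g^\vee : M] \leq [L^\vee : L] = |{\det L}|\).

The projections \(1-e\) and \(e\) induce isomorphisms
\[
    M/L_g \;\cong\; L/(L^g \oplus L_g) \;\cong\; eL/L^g \;\subset\; \tfrac1p L^g/L^g .
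\]
Therefore \([M : L_g] = p^a\) with \(a \leq r-n\). Finally, the irreducible polynomial \(\Phi\) annihilates the restriction of \(g\) to \((L_g)_\IQ\), whose characteristic polynomial is thus \(\Phi^{n/(p-1)}\). Since \((1-g)M = (1-g)L \subset L_g\), we get
\[
    p^a \leq [M : (1-g)M] = \Phi(1)^{n/(p-1)} = p^{n/(p-1)}. \qedhere
\]
\end{proof}

\subsection{Manifolds of type OG10}
Let \(X\) be an irreducible holomorphic symplectic manifold with symplectic form \(\sigma\). The Beauville--Bogomolov--Fujiki form makes \(\HH^2(X,\IZ)\) a lattice, on which automorphisms act by isometries. A real class has type \((1,1)\) exactly when it is orthogonal to \(\sigma\). For every K\"ahler class \(\kappa\), the classes \(\operatorname{Re}\sigma\), \(\operatorname{Im}\sigma\) and \(\kappa\) span a positive definite \(3\)-space (see \cite[\S1]{Huybrechts}).

\begin{theorem} \label{thm:input}
Let \(X\) be of type \(\OG\), and put \(L = \HH^2(X,\IZ)\).
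\begin{enumerate}
\item[(a)] \textup{(Rapagnetta \cite{Rapagnetta})} The lattice \(L\) is even, has signature \((3,21)\), and \(|{\det L}| = 3\).
\item[(b)] \textup{(Mongardi--Wandel \cite[Theorem~3.1]{MW})} The automorphism group of \(X\) acts faithfully on \(L\).
\item[(c)] \textup{(Mongardi--Onorati \cite[Theorem~5.5]{MO})} Let \(v \in L\) be of type \((1,1)\). If \(v^2 \in \{-2,-4\}\), or if \(v^2 = -6\) and \(v \cdot L = 3\IZ\), then no K\"ahler class is orthogonal to \(v\).
\end{enumerate}
\end{theorem}

\subsection{Sphere packings}
For real \(t \geq 0\), we set
\[
    \beta(t) = \frac{(3\pi)^{t/2}}{\Gamma(t/2+2)}.
\]
Since \(\log \Gamma\) is convex, \(\log \beta\) is concave. The next lemma is Blichfeldt's bound, with his proof.

\begin{lemma}[Blichfeldt \cite{Blichfeldt}] \label{lem:lower}
Let \(N\) be a positive definite lattice of rank \(n \geq 1\) whose non-zero vectors all have square at least \(6\). Then \(\sqrt{\det N} \geq \beta(n)\).
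\end{lemma}

\begin{proof}
On the Euclidean space \(N \otimes \IR\), consider the function \(\varphi(x) = \max(0, 1 - x^2/3)\). Any \(m \geq 1\) distinct points \(x_1, \dots, x_m\) of a coset \(x + N\) satisfy
\[
    6 \binom m2 \leq \sum_{i<j} (x_i - x_j)^2 = m \sum_i x_i^2 - \Big(\sum_i x_i\Big)^2 \leq m \sum_i x_i^2,
\]
and hence \(\sum_i (1 - x_i^2/3) \leq 1\). Applying this to the points of the coset at which \(\varphi\) is positive, we find that \(\sum_{v \in N} \varphi(x+v) \leq 1\) for all \(x\). Now integrate over a fundamental domain of \(N\). Its volume is \(\sqrt{\det N}\), so
\[
    \sqrt{\det N} \geq \int_{N \otimes \IR} \varphi(x)\,dx
    = \frac{(3\pi)^{n/2}}{\Gamma(n/2+1)} \int_0^1 (1-s^2)\, n s^{n-1}\,ds = \beta(n). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Assume that a manifold \(X\) of type \(\OG\) has a non-trivial symplectic automorphism \(f\) of finite order. After replacing \(f\) with a power, its order is a prime \(p\). By Theorem~\ref{thm:input}(b), the isometry \(g = f^*\) of \(L = \HH^2(X,\IZ)\) also has order \(p\). Let \(n \geq 1\) be the rank of \(L_g\).

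Summing a K\"ahler class over its orbit gives a K\"ahler class \(\kappa\) fixed by \(g\). The class \(\sigma\) is fixed as well, so \(L_g\) is orthogonal to \(\operatorname{Re}\sigma\), \(\operatorname{Im}\sigma\) and \(\kappa\). As \(L\) has signature \((3,21)\), it follows that \(L_g\) is negative definite and \(n \leq 21\). Moreover, \(L_g\) consists of \((1,1)\)-classes orthogonal to \(\kappa\), so it contains none of the vectors in Theorem~\ref{thm:input}(c). Since \(L\) is even, every non-zero \(v \in L_g\) has \(v^2 \leq -6\).

We may thus apply Lemma~\ref{lem:lower} to \(L_g\) with the sign of the form reversed. Together with Lemma~\ref{lem:upper}, this gives
\begin{equation} \label{eq:main}
    \beta(n)^2 \leq |{\det L_g}| \leq 3p^a, \qquad \text{where } (p-1)a \leq n \leq 24 - a.
\end{equation}

\subsection{Rank at least two} \label{sec:higher.rank}
Let \(n \geq 2\). The constraints on \(a\) imply \(p^a \leq 2^{(p-1)a} \leq 2^n\) and \(pa \leq 24\). If \(p \neq 3\), then \(p^2 \leq 2^p\), so \(p^a \leq 2^{pa/2} \leq 2^{12}\). If \(p = 3\), then either \(p^a \leq 3^7 < 2^{12}\), or \(a = 8\), which forces \(n = 16\). Hence \eqref{eq:main} is contradicted by the inequalities
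\begin{equation} \label{eq:beta}
    \beta(t)^2 > 3 \cdot 2^{\min(t,12)} \quad \text{for } 2 \leq t \leq 21, \qquad \text{and} \qquad \beta(16)^2 > 3^9,
\end{equation}
which we now verify. The function \(\log \beta\) is concave, and \(\min(t,12)\) is affine on \([2,12]\) and on \([12,21]\). So the first inequality only has to be checked at \(t = 2, 12, 21\). Using \((3\pi)^2 > 88\), we find
\begin{align*}
    \beta(2) &= \frac{3\pi}{2} > 4, &
    \beta(12) &= \frac{(3\pi)^6}{7!} > 135, \\
    \beta(16) &= \frac{(3\pi)^8}{9!} > 165, &
    \beta(21) &= \frac{2^{12}\sqrt3\,(3\pi)^{10}}{1 \cdot 3 \cdot 5 \cdots 23} > 118.
\end{align*}
As \(3 \cdot 2^2 < 4^2\), \(3 \cdot 2^{12} < 111^2\) and \(3^9 < 141^2\), this proves \eqref{eq:beta}.

\subsection{Rank one}
Let \(L_g = \IZ v\). Then \(g\) is the reflection in \(v\), so \(p = 2\), and \eqref{eq:main} gives \(|v^2| \leq 6\). Hence \(v^2 = -6\), and
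\[
    g(x) = x + \frac{x \cdot v}{3}\, v \qquad \text{for all } x \in L.
\]
Because \(v\) is primitive, this shows that \(v \cdot L = d\IZ\) for a positive multiple \(d\) of \(3\). The class of \(v/d\) has order \(d\) in the group \(L^\vee/L\) of order \(3\), so \(d = 3\). Now \(v \cdot \kappa = 0\) contradicts Theorem~\ref{thm:input}(c), and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The fact that \cite{GGOV} takes from the classification in \cite{HM} is that every non-zero coinvariant lattice of the positive definite Leech lattice contains a vector of square \(4\). It follows from the same argument. Indeed, it suffices to treat an isometry of prime order, and a counterexample would satisfy \eqref{eq:main} without the factor \(3\), with \(1 \leq n \leq 24\). This is ruled out as in Section~\ref{sec:higher.rank}, because \(\beta(1)^2 = 16/3 > 2\) and \(\beta(24) > 88^6/13! > 2^6\).
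\end{remark}

\end{document}
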